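# Optimal Complexity of Certifying Infeasibility: A Quadratic Speedup for Fixed-Point Iterations

Claude

*Autonomous unpublished manuscript*

## Abstract

A first-order solver declares a problem infeasible by showing that no solution lies within some large radius $R$. Existing theory measures a proxy for this task, the convergence to the infimal displacement vector $v$, and the standard iterations that are optimal for the proxy need $\Omega(R)$ steps. In this work, we determine the complexity of the task itself. If $v\ne0$ is attained at distance $D$, Picard iteration with one long extrapolation needs $\mathcal O(\sqrt{RD}/\|v\|)$ evaluations, and no randomized algorithm improves on it by more than a factor $2+o(1)$. With no assumption on $v$, we give the minimax complexity for every residual profile, up to absolute constants, and attain it without knowing the profile. For smooth convex minimization with attained $v$, we show that the optimal complexity is $\Theta(R^{1/6})$. For conic programs with attained $v$, we improve the error of Farkas certificates from $\mathcal O(1/k)$ to $\mathcal O(1/k^2)$ with PDHG steps, and to $\mathcal O(1/k^3)$ with accelerated gradient steps.

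## 1 Introduction

Large-scale solvers based on ADMM and the primal-dual hybrid gradient method (PDHG) run nonexpansive fixed-point iterations. When the problem has no solution, the iterates drift to infinity, and the solver must turn this drift into a proof. In practice the proof holds up to a tolerance. An approximate Farkas certificate shows that no solution lies within a radius $R$, where $R$ is the reciprocal of the tolerance (Todd & Ye, 1998; Pólik & Terlaky, 2009).

Park & Ryu (2023) raised the question of how many first-order steps it takes to detect infeasibility. They measured progress by the convergence to the infimal displacement vector and found the optimal rate for that measure. However, approximating this vector is only a means of excluding solutions. For every iteration they analyze, the excluded radius grows at most linearly with the number of steps.

In this work, we show that linear growth is far from optimal. Running Picard iteration, jumping far along its displacement, and running it again makes the radius grow quadratically. We then prove that this method is minimax optimal, up to a constant, for every profile of the fixed-point residual. The result covers strongly infeasible problems, weakly infeasible problems, and feasible problems whose solutions are far away.

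### 1.1 Preliminaries and notations

**Sets and operators.** Let $\mathcal H$ be a real Hilbert space, with the origin placed at the starting point. We write $B_r$ for the closed ball of radius $r$ about $0$, $\Pi_C$ for the projection onto a closed convex set $C$, and $\angle(x,y)$ for the angle between two vectors. Throughout, $T\colon\mathcal H\to\mathcal H$ is nonexpansive and $G=I-T$ is its residual. Nonexpansiveness is equivalent to
$$\langle Gx-Gy,\,x-y\rangle\ge\tfrac12\|Gx-Gy\|^2\qquad\forall x,y.\tag{1}$$
For $x'=x-\theta Gx$ with $\theta\in[0,1]$, we have
$$\|Gx'\|\le\|x'-Tx\|+\|x-x'\|=\|Gx\|.\tag{2}$$
All our rates refer to norms, so the $\mathcal O(1/k^2)$ rate for squared norms in Park & Ryu (2023) is an $\mathcal O(1/k)$ rate here.

**Inconsistent operators.** Pazy (1971) showed that the closure of the range of $G$ is convex, and that its minimum-norm element $v$ satisfies $T^kx/k\to-v$. This $v$ is the *infimal displacement vector*. By convexity,
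$$\langle Gx,v\rangle\ge\|v\|^2\qquad\forall x.\tag{3}$$
We say $v$ is *attained at* $x_\star$ if $Gx_\star=v$. In that case (2) and the uniqueness of $v$ give
$$T(x_\star-sv)=x_\star-(s+1)v\qquad\forall s\ge0.\tag{4}$$

**Fixed-point iterations.** A *Mann iteration* starts at $x^0=0$ and chooses $x^j$ in the convex hull of $0,Tx^0,\dots,Tx^{j-1}$. This includes the Picard, Krasnosel'skiĭ–Mann and Halpern iterations. Lieder (2021) proved that the Halpern iterates $x^{j+1}=\frac1{j+2}x^0+\frac{j+1}{j+2}Tx^j$, from any $x^0$, satisfy
$$\|Gx^k\|\le\tfrac{2}{k+1}\|x^0-z\|\quad\text{for every fixed point }z.\tag{5}$$

### 1.2 Prior work

**Infeasibility detection.** Banjac et al. (2019), Liu et al. (2019) and Applegate et al. (2024) extract certificates from the drift of ADMM and PDHG. When $v$ is attained, the normalized iterates converge at rate $\mathcal O(1/k)$ (Applegate et al., 2024). Park & Ryu (2023) proved that this rate is optimal among affine combinations of residuals. Homogeneous embeddings are another route to certificates (O'Donoghue et al., 2016; Lu & Tang, 2026). For linear programs, Lu & Yang (2024) obtain an eventual linear rate governed by sharpness constants. Our bounds use neither such constants nor polyhedrality.

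**Unbounded convex functions.** Hirai & Sakabe (2024) showed that gradient descent finds the minimum-norm gradient of an unbounded convex function. Sakabe (2026) gave accelerated rates and showed that Nesterov's method diverges at order $k^2$.

**Extrapolation and two-phase methods.** Long steps along the trajectory appear in Giselsson et al. (2016) and Poon & Liang (2019). Multiplying the rates of two phases is a familiar device for making gradients small (Nesterov, 2012). The closest algorithm we know is that of Zurek & Chen (2025), who estimate $v$ by Picard iteration and then run Halpern iteration on the shifted operator. Their aim is an $\mathcal O(1/k)$ residual, and they do not extrapolate. For linear equations, faster rates for the residual of the normal equations are classical (Nemirovski, 1992).

**Complexity lower bound.** Our hard operators build on the cyclic shift of Park & Ryu (2022; 2023). We treat randomized algorithms by making the instance ignore small coordinates, an idea from Woodworth & Srebro (2016) and Carmon et al. (2020).

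### 1.3 Contribution

First, we show that infeasibility can be certified quadratically faster than by any Mann iteration (Theorem 3). Second, we give a complexity bound for arbitrary nonexpansive operators, achieved by one method that needs only the target radius (Theorem 5). Third, we obtain a cubic speedup over Nesterov's method for unbounded convex functions (Theorem 6) and faster Farkas certificates for conic programs (Theorems 7 and 8). Finally, we prove lower bounds that match Theorems 3, 5 and 6 (Theorem 9). They hold for randomized algorithms that only have to answer yes or no. We regard Theorem 5 with its lower bound as the main result.

## 2 Measure of optimality

**Definition 1.** A set of evaluations of $T$ *certifies radius $R$* if no nonexpansive operator agreeing with them has a fixed point in $B_R$.

For a class $\mathcal C$ of operators, let $\mathrm{Comp}(\mathcal C,R)$ be the least $k$ for which some randomized algorithm solves the following problem with $k$ evaluations and success probability at least $2/3$. It is promised that either $T\in\mathcal C$ or $T$ has a fixed point in $B_R$, and the algorithm must decide which.

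For $L$-smooth convex functions, we use the same definitions with minimizers in place of fixed points. An evaluation then returns the value and the gradient.

Our upper bounds are deterministic and produce certificates. Our lower bounds apply to the easier decision problem.

**Lemma 2.**

(i) *If $y'=T^ky\neq y$, every fixed point $z$ of $T$ satisfies*
$$\|z\|\ge r(y,y'):=\frac{\|y'\|^2-\|y\|^2}{2\|y'-y\|}.$$
*Moreover, $r(0,y')=\|y'\|/2$, and $r(y,y')>\|y\|\cos\angle(y,y'-y)$ for $y\ne0$.*

(ii) *If all returned values lie in $B_R$, the evaluations do not certify radius $R$. In particular, on every operator, a Mann iteration needs more than $R/\|G0\|$ evaluations.*

We defer the proof to Appendix A. By (ii), no finite set of evaluations excludes all fixed points, so the radius cannot be dispensed with.

### 2.1 Comparison with convergence to $v$

By Lemma 2(i), it suffices to find a point of norm $2R$ from which the iteration still moves outward, within an angle of $\pi/3$. So we need a rough estimate of $v$ far from the origin, rather than an accurate one nearby. The lower bound of Park & Ryu (2023) limits the accuracy of the estimate and does not conflict with our results.

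## 3 Rate of certification

Consider the following procedure, which uses at most $2k$ evaluations.

> **Leap$(k,R)$.**
> 1. Compute $x^j=T^j0$ for $j\le k$. If $\|x^j\|>2R$ for some $j$, succeed.
> 2. Otherwise, if $x^k\ne0$, set $y=2R\,x^k/\|x^k\|$ and $y'=T^ky$. If $y'\ne y$ and $r(y,y')>R$, succeed.

By Lemma 2(i), success certifies radius $R$ for any nonexpansive $T$.

### 3.1 Attained displacement

Let $\mathcal A(\delta,D)$ be the class of operators for which $\|v\|=\delta>0$ and $v$ is attained in $B_D$.

**Theorem 3 (Quadratic speedup).** *If $T\in\mathcal A(\delta,D)$, then Leap$(k,R)$ succeeds for every positive integer*
$$k\ge k_\star:=\frac{\sqrt{4\sqrt3\,RD}}{\delta}.$$

*Proof.* We may assume $\|x^k\|\le2R$. By (3), both $x^k$ and $y'-y$ have a component of at least $k\delta$ in the direction $-v$. In particular, $m:=2R/\|x^k\|$ satisfies $1\le m\le 2R/(k\delta)$.

By (4) and nonexpansiveness, $\|x^k-x_\star+kv\|\le D$. Hence $\|x^k+kv\|\le2D$ and
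$$\|y-(x_\star-mkv)\|=\|m(x^k-x_\star+kv)+(m-1)x_\star\|\le(2m-1)D.$$
By (4) again, $y'$ is within $(2m-1)D$ of $x_\star-(m+1)kv$. So $\|y'-y+kv\|\le(4m-2)D$.

The acute angles $\phi_1=\angle(y,-v)$ and $\phi_2=\angle(y'-y,-v)$ therefore satisfy
$$\tan\phi_1+\tan\phi_2\le\frac{4mD}{k\delta}\le\frac{8RD}{k^2\delta^2}\le\frac2{\sqrt3}.$$
Convexity of $\tan$ gives $\phi_1+\phi_2\le\pi/3$. Thus $r(y,y')>2R\cos(\pi/3)=R$. ∎

The first run finds the direction of $v$ with error of order $D/(k\delta)$. The jump lands within order $RD/(k\delta)$ of the ray (4), and the second run divides this error by $k\delta$ once more.

### 3.2 Arbitrary nonexpansive operators

We now drop all assumptions on $v$. It may be unattained or zero, and $T$ may have distant fixed points.

**Definition 4.** The *residual profile* of $T$ is $\rho_T(r)=\inf_{x\in B_r}\|Gx\|$. Given $R>0$ and a nonincreasing function $\rho\colon[0,5R]\to(0,\infty)$, put $\delta=\rho(5R)$ and
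$$\mathcal C(\rho,R)=\{T:\ \delta\le\rho_T(r)\le\rho(r)\ \text{ for }0\le r\le5R\},$$
$$N(\rho,R)=\inf_{0\le D\le5R}\left\{\frac{\sqrt{RD}}{\delta}+\frac{R\sqrt{\rho(D)^2-\delta^2}}{\delta^2}\right\}.$$

By the demiclosedness principle (Bauschke & Combettes, 2017, Chapter 4), every $T$ without a fixed point in $B_{5R}$ has $\rho_T(5R)>0$. Every such $T$ therefore belongs to $\mathcal C(\rho_T,R)$.

**Theorem 5 (Complexity for every profile).** *Run Leap$(k,R)$ for $k=1,2,4,\dots$ until it succeeds. For every $\rho$ and every $T\in\mathcal C(\rho,R)$, this takes $\mathcal O(1+N(\rho,R))$ evaluations, with an absolute constant.*

*Proof outline.* The ray (4) is no longer available. In its place, we show that an orbit along which the residual norm barely decreases is almost straight (Lemma 12). Its direction is the residual at a distant resolvent point, which serves as a local version of $v$. We compare both runs of Leap with this orbit. If the profile is not flat enough, step 1 alone succeeds within $\mathcal O(1+R/\delta)$ evaluations (Lemma 11). The details are in Appendix B.1. ∎

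Optimizing over $D$ gives the following orders as $R\to\infty$, for $a>0$.

| Profile | $N(\rho,R)$ |
|---|---|
| $v\ne0$, attained | $\mathcal O(R^{1/2})$ |
| $v\neq0$, $\rho(r)^2=\Vert v\Vert^2+(1+r)^{-2a}$ | $\Theta(R^{(1+a)/(1+2a)})$ |
| $v\ne0$, arbitrary | $o(R)$ |
| $v=0$, $\rho(r)=(1+r)^{-a}$ | $\Theta(R^{1+a})$ |

So Leap is asymptotically faster than every Mann iteration on every fixed operator with $v\ne0$. In the last row, which models weak infeasibility, Picard iteration already attains the order $N$.

### 3.3 Smooth convex functions

Let $f$ be convex and $L$-smooth. In this subsection, $v$ is the minimum-norm element of the closure of the range of $\nabla f$. Since $I-\frac2L\nabla f$ is nonexpansive, (3) holds with $\nabla f$ in place of $G$. Let $\mathcal F(L,\delta,D)$ be the class of such $f$ with $\|v\|=\delta>0$ and $\nabla f(x_\star)=v$ for some $x_\star\in B_D$.

Write $\mathrm{AGM}_k(y)=(x^k,z^k)$ for the output of the accelerated method of Nesterov (1983):
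$$p^j=\frac{\tau_jx^j+\alpha_{j+1}z^j}{\tau_{j+1}},\quad x^{j+1}=p^j-\tfrac1L\nabla f(p^j),\quad z^{j+1}=z^j-\alpha_{j+1}\nabla f(p^j).$$
Here $x^0=z^0=y$, $\tau_0=0$, and $\alpha_{j+1}>0$ solves $\tau_{j+1}=\tau_j+\alpha_{j+1}=L\alpha_{j+1}^2$. Put $\tau=\tau_k$. For a jump length $t$, consider
$$(\bar x,\bar z)=\mathrm{AGM}_k(0),\qquad\hat v=-\bar z/\tau,\qquad(x',z')=\mathrm{AGM}_k(-t\hat v).\tag{6}$$

**Theorem 6 (Cubic speedup).** *Run (6) with $t=4R/\|\hat v\|$, stopping if $\hat v=0$. For any $L$-smooth convex $f$, each of the inequalities*
$$\|\bar z\|>2R,\qquad f(x')<f(\bar x)+\tfrac\tau2\|\hat v\|^2-R\|\hat v\|$$
*certifies radius $R$. If $f\in\mathcal F(L,\delta,D)$, one of them holds for every positive integer*
$$k\ge4\sqrt{L/\delta}\,(RD^2)^{1/6}.$$

We defer the proof to Appendix B.2. With $2k+2$ evaluations, the certified radius is of order $\delta^3k^6/(L^3D^2)$. A single run of Nesterov's method travels a distance of order $\delta k^2/L$. The exponent triples rather than doubles because function values convert a squared distance into a certificate.

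## 4 Farkas certificates for conic programs

Consider minimizing $\langle c,x\rangle$ subject to $Ax=b$ and $x\in K$, where $K\subseteq\mathbb R^n$ is a closed convex cone. Put
$$u=(x,y),\quad C=K\times\mathbb R^m,\quad Mu=(-A^\top y,Ax),\quad q=(c,-b).$$
Primal and dual feasibility together read $u\in C$ and $Mu+q\in C^*$, where $C^*$ is the dual cone.

For a positive definite $W$, let $T_qu$ be the solution $u^+$ of
$$W(u-u^+)\in Mu^++q+N_C(u^+),\tag{7}$$
where $N_C$ is the normal cone. This is a resolvent, so it is nonexpansive in $\|\cdot\|_W$. We denote the dual norm by $\|\cdot\|_*$. PDHG with step sizes satisfying $\sigma_1\sigma_2\|A\|^2<1$ is the case
$$W=\begin{bmatrix}I/\sigma_1&A^\top\\A&I/\sigma_2\end{bmatrix}.$$

Call $d\in C$ an *$\eta$-Farkas vector* if $\langle q,d\rangle=-1$ and $\mathrm{dist}_*(Md,C^*)\le\eta$. Since $M$ is skew-symmetric, every feasible $u$ then satisfies
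$$0\le\langle d,Mu+q\rangle\le\eta\|u\|_W-1.$$
So $d$ excludes feasible points of norm below $1/\eta$. Testing the normalized iterate directly guarantees $\eta=\mathcal O(1/k)$ when $v$ is attained.

Here the jump can be taken to infinity. This amounts to running the same solver with $b=0$ and $c=0$, that is, iterating $T_0$.

**Theorem 7 (Farkas certificates from PDHG steps).** *Suppose $T_q$ has infimal displacement vector $v$ with $\delta=\|v\|_W>0$. Let*
$$d^0=\tfrac1kT_q^k0,\qquad d^{j+1}=\tfrac1{j+2}d^0+\tfrac{j+1}{j+2}T_0d^j,\qquad d=T_0d^k,$$
*and let $e_k=\|d^0+v\|_W$. Once $e_k\|q\|_*\le\delta^2/2$, the vector $d/|\langle q,d\rangle|$ is an $\eta$-Farkas vector with*
$$\eta=\frac{4e_k}{(k+1)\delta^2}.$$
*Hence $\eta=o(1/k)$ always, and $\eta\le8D/(k^2\delta^2)$ if $v$ is attained at a point of $W$-norm at most $D$.*

For the constraints alone, we can apply (6) to
$$f(y)=\tfrac12\|\Pi_K(A^\top y)\|^2-\langle b,y\rangle,\qquad\nabla f(y)=A\Pi_K(A^\top y)-b.$$
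This function is convex and $L$-smooth with $L=\|A\|^2$, and we assume $A\neq0$.

**Theorem 8 (Farkas certificates from gradient steps).** *Suppose this $f$ belongs to $\mathcal F(L,\delta,D)$, and let $\eta>0$. Run (6) with $t=\tau+2/(\eta\|\hat v\|)^2$ and a positive integer*
$$k\ge\|A\|\max\left\{6\sqrt{D/\delta},\ 3\left(\frac{D}{\eta\delta^2}\right)^{1/3}\right\}.$$
*Then $y=x'$ satisfies $\langle b,y\rangle>0$ and $\mathrm{dist}(-A^\top y,K^*)\le\eta\langle b,y\rangle$.*

The proofs are in Appendix C. The parameters $\delta$ and $D$ refer to different operators in the two theorems. For polyhedral $K$, both $I-T_q$ and $\nabla f$ are piecewise affine and have closed ranges, so attainment is automatic.

## 5 Complexity lower bound

**Theorem 9.** *Let $\dim\mathcal H=\infty$, and let $k\ge2$ be an integer.*

(i) *If $0<D\le R/2$ and $k\le k_\star/\sqrt{1+\sqrt3D/R}$, then $\mathrm{Comp}(\mathcal A(\delta,D),R)>k$.*

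(ii) *If $k\le N(\rho,R)/3$, then $\mathrm{Comp}(\mathcal C(\rho,R),R)>k$.*

(iii) *If $0<D\le R/4$ and $k\le\frac12\sqrt{L/\delta}\,(RD^2)^{1/6}$, then $\mathrm{Comp}(\mathcal F(L,\delta,D),R)>k$.*

*For deterministic algorithms, the same bounds hold whenever $\dim\mathcal H\ge2k$, with affine operators and quadratic functions as hard instances.*

*Proof outline.* We compose a translation with a chain of reflections. In suitable coordinates, the result is a cyclic shift that is weakly coupled to the translated coordinate. This operator is inconsistent, and adding one reflection at the end of the chain makes it consistent. Each evaluation reveals one link, so $k$ evaluations cannot tell the two operators apart.

If the coupling has strength $\gamma$, then $D$ is of order $\gamma k\delta$ and $R$ is of order $k\delta/\gamma$. Their product is of order $k^2\delta^2$. Reflecting through thin slabs instead of hyperplanes handles randomization. The details are in Appendix D. ∎

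**Matching upper and lower bounds.** At least one evaluation is needed for each of our classes, which gives the following summary.

**Corollary 10.** *Let $\dim\mathcal H=\infty$. For every $R>0$ and every positive nonincreasing $\rho$,*
$$\mathrm{Comp}(\mathcal C(\rho,R),R)=\Theta\big(1+N(\rho,R)\big).$$
*For $0<D\le R/4$,*
$$\mathrm{Comp}(\mathcal A(\delta,D),R)=\Theta\Big(1+\frac{\sqrt{RD}}\delta\Big),\qquad \mathrm{Comp}(\mathcal F(L,\delta,D),R)=\Theta\Big(1+\sqrt{\tfrac L\delta}\,(RD^2)^{1/6}\Big).$$
*All constants are absolute. As $R\to\infty$, $\mathrm{Comp}(\mathcal A(\delta,D),R)$ lies between $(1-o(1))k_\star$ and $(2+o(1))k_\star$.*

## 6 Conclusions

In this work, we determined the dimension-free complexity of certifying that a nonexpansive operator has no fixed point in a given ball. It is governed by the residual profile, and one extrapolation between two Picard runs attains it. The same idea is optimal for smooth convex functions and accelerates Farkas certificates for conic programs.

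Two questions remain open: the exact constant in Theorem 3, and whether the margin between $R$ and $5R$ in Theorem 5 can be removed. Our results are theoretical, and it would also be useful to test the extrapolation inside restarted solvers.

## A Omitted proof of Section 2

*Proof of Lemma 2.* (i) Expanding $\|y'-z\|^2\le\|y-z\|^2$ gives
$$\|y'\|^2-\|y\|^2\le2\langle y'-y,z\rangle\le2\|y'-y\|\|z\|.$$
The other claims follow from $\|y'\|^2-\|y\|^2=2\langle y,y'-y\rangle+\|y'-y\|^2$.

(ii) The operator $\Pi_{B_R}T$ is nonexpansive and agrees with the evaluations. It has a fixed point in $B_R$, since every nonexpansive self-map of a closed ball in $\mathcal H$ has one (Browder's theorem; Bauschke & Combettes, 2017, Chapter 4).

For a Mann iteration, $\|Tx^j\|\le\|x^j\|+\|G0\|$, and induction gives $\|Tx^j\|\le(j+1)\|G0\|$. So the first $k$ returned values lie in $B_R$ when $k\|G0\|\le R$. ∎

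## B Omitted proofs of Section 3

### B.1 Omitted proofs of Section 3.2

For $p\in\mathcal H$ and $S>0$, the equation $q=p-S\,Gq$ has a solution, namely the fixed point of the contraction $q\mapsto(p+S\,Tq)/(1+S)$.

**Lemma 11.** *If $\rho_T(4R)\ge\delta>0$ and $k>4R/\delta$, then step 1 of Leap$(k,R)$ succeeds.*

*Proof.* Suppose $\|x^j\|\le2R$ for all $j\le k$. Let $q=-kGq$ and $u=Gq$. Since $Tq=q-u$, we have $\|x^{j+1}-q+u\|\le\|x^j-q\|$. Therefore
$$\|x^j-q\|^2-\|x^{j+1}-q\|^2\ge2\langle x^{j+1}-q,u\rangle\ge2k\|u\|^2-4R\|u\|.$$
Summing over $j<k$ gives $k^2\|u\|^2\ge2k^2\|u\|^2-4kR\|u\|$, so $\|q\|=k\|u\|\le4R$. Then $\delta\le\|u\|\le4R/k$, a contradiction. ∎

**Lemma 12.** *Let $p\in\mathcal H$, $S>0$ and $\delta,\varepsilon\ge0$. Suppose $\|Gp\|^2\le\delta^2+\varepsilon^2$, and $\|Gx\|\ge\delta$ whenever $\|x-p\|\le S\|Gp\|$. Then there is a vector $u$ with $\|u\|\ge\delta$ such that*
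$$\|T^jp-p+ju\|\le2j\varepsilon\qquad\text{for all integers }0\le j\le3S/4.$$

*Proof.* Let $q=p-S\,Gq$ and $u=Gq$. By (1), $\langle Gp-u,u\rangle\ge0$, so $\|u\|\le\|Gp\|$. Thus $\|q-p\|\le S\|Gp\|$, and hence $\|u\|\ge\delta$.

Put $p^i=T^ip$, $h_i=Gp^i-u$ and $\xi_i=p^i-p+iu$. Then
$$\xi_0=0,\qquad\xi_{i+1}=\xi_i-h_i,\qquad p^i-q=\xi_i+(S-i)u.$$
By (2), $\|u+h_i\|^2\le\|Gp\|^2\le\|u\|^2+\varepsilon^2$. Equivalently,
$$2\langle h_i,u\rangle\le\varepsilon^2-\|h_i\|^2.$$
Applying (1) to $p^i$ and $q$ gives, for $i<S$,
$$\|\xi_{i+1}\|^2-\|\xi_i\|^2=\|h_i\|^2-2\langle h_i,\xi_i\rangle\le2(S-i)\langle h_i,u\rangle\le(S-i)(\varepsilon^2-\|h_i\|^2).$$
Summing over $i<j$ yields $\sum_{i<j}(S-i)\|h_i\|^2\le jS\varepsilon^2$. Since $S-i\ge S/4$, the Cauchy–Schwarz inequality gives
$$\|\xi_j\|^2\le j\sum_{i<j}\|h_i\|^2\le4j^2\varepsilon^2.\qquad∎$$

**Lemma 13.** *Suppose $\rho_T(5R)\ge\delta>0$, $\|p\|\le D$ and $\|Gp\|^2\le\delta^2+\varepsilon^2$. Then Leap$(k,R)$ succeeds whenever*
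$$k_0:=3+\frac{5\sqrt{RD}}\delta+\frac{42R\varepsilon}{\delta^2}\ \le\ k\ \le\ \frac R\delta.$$

*Proof.* The hypothesis implies $D\le R/25$ and $\varepsilon\le\delta/42$. With $S=4R/\delta$, we get $D+S\|Gp\|\le5R$, so Lemma 12 applies. Let $u$, $p^j$ and $\xi_j$ be as in its proof, and put
$$\lambda=\|u\|\ge\delta,\qquad a=\frac{RD}{k\delta},\qquad b=\frac{R\varepsilon}\delta,\qquad t=\lfloor2R/\lambda\rfloor.$$
Then $D\le a$, $k\varepsilon\le b$, $t\varepsilon\le2b$ and $t+k\le3S/4$.

The numbers $\theta_1=5\sqrt{RD}/(k\delta)$, $\theta_2=42R\varepsilon/(k\delta^2)$ and $\theta_3=3/k$ sum to at most $1$. Hence
$$\frac{20a+36b+2\lambda}{k\lambda}\le\tfrac45\theta_1^2+\tfrac67\theta_2+\tfrac23\theta_3\le\tfrac67<\tfrac{\sqrt3}2.\tag{8}$$

*First run.* Since $\|x^k-p^k\|\le D$,
$$E_1:=\|x^k+ku\|\le2D+2k\varepsilon\le2a+2b.$$
By (8), $E_1<k\lambda$, so $x^k\ne0$. We may assume that step 2 is reached.

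*Jump.* Any two nonzero vectors satisfy $\big\|w/\|w\|-w'/\|w'\|\big\|\le2\|w-w'\|/\|w'\|$. Thus
$$\Big\|y+\frac{2R}\lambda u\Big\|\le\frac{4R(2D+2k\varepsilon)}{k\lambda}\le8a+8b.$$
Using $p^t=p-tu+\xi_t$, we obtain
$$\|y-p^t\|\le8a+8b+\lambda+D+2t\varepsilon\le9a+12b+\lambda.$$

*Second run.* We have
$$y'-y+ku=(y'-p^{t+k})-(y-p^t)+\xi_{t+k}-\xi_t.$$
Nonexpansiveness gives $\|y'-p^{t+k}\|\le\|y-p^t\|$, so
$$E_2:=\|y'-y+ku\|\le2\|y-p^t\|+2(2t+k)\varepsilon\le18a+34b+2\lambda.$$

By (8), the angles $\phi_1=\angle(y,-u)$ and $\phi_2=\angle(y'-y,-u)$ are well defined and acute, with
$$\sin\phi_1+\sin\phi_2\le\frac{E_1+E_2}{k\lambda}<\frac{\sqrt3}2.$$
Since $\arcsin$ is superadditive on $[0,1]$, we get $\phi_1+\phi_2<\pi/3$. Lemma 2(i) now gives $r(y,y')>R$. ∎

*Proof of Theorem 5.* Fix $D\in[0,5R]$ and $\varepsilon>\sqrt{\rho(D)^2-\delta^2}$. Since $\rho_T(D)\le\rho(D)$, there is a point $p$ as in Lemma 13. Let $k_1<2k_0$ be the least power of two with $k_1\ge k_0$.

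If $k_1\le R/\delta$, then Leap$(k_1,R)$ succeeds by Lemma 13. Otherwise Leap$(4k_1,R)$ succeeds by Lemma 11. In both cases, the total number of evaluations is below $16k_1<32k_0$. Taking the infimum over $\varepsilon$ and $D$ completes the proof. ∎

### B.2 Omitted proofs of Section 3.3

From $\sqrt{\tau_{j+1}}-\sqrt{\tau_j}\ge\alpha_{j+1}/(2\sqrt{\tau_{j+1}})=1/(2\sqrt L)$, we get $\tau\ge k^2/(4L)$.

For $f\in\mathcal F(L,\delta,D)$, put $g=f-\langle v,\cdot\rangle$ and $g_\star=g(x_\star)=\min g$. By (3), $g(x-sv)\le g(x)$ for $s\ge0$. So every point $x_\star-sv$ also minimizes $g$.

**Lemma 14.** *Let $(x^k,z^k)=\mathrm{AGM}_k(y)$.*

(a) *For every $L$-smooth convex $f$ and every $z$,*
$$\tau(f(x^k)-f(z))+\tfrac12\|z^k-z\|^2\le\tfrac12\|y-z\|^2.$$

(b) *For $f\in\mathcal F(L,\delta,D)$ and every minimizer $z$ of $g$,*
$$\tau(g(x^k)-g_\star)+\tfrac12\|z^k+\tau v-z\|^2\le\tfrac12\|y-z\|^2.$$

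(c) *For $f\in\mathcal F(L,\delta,D)$, we have $\langle v,z^k\rangle\le\langle v,x^k\rangle\le\langle v,y\rangle$ and $\langle v,y-z^k\rangle\ge\tau\delta^2$.*

*Proof.* Part (a) is the standard estimate, and we prove it together with (b). Let $w=0$ in (a) and $w=v$ in (b). Put $h=f-\langle w,\cdot\rangle$ and $u_j=z-\tau_jw$. In both cases, $h(u_j)=h(z)$ and $h(x-sw)\le h(x)$ for $s\geq0$.

Write $\alpha=\alpha_{j+1}$ and $d=\nabla h(p^j)$. Smoothness, convexity and the $z$-update give, respectively,
$$h(x^{j+1})\le h(p^j-d/L)\le h(p^j)-\tfrac1{2L}\|d\|^2,$$
$$\tau_j\big(h(p^j)-h(x^j)\big)+\alpha\big(h(p^j)-h(z)\big)\le\alpha\langle d,z^j-u_j\rangle,$$
$$\tfrac12\|z^{j+1}-u_{j+1}\|^2=\tfrac12\|z^j-u_j\|^2-\alpha\langle d,z^j-u_j\rangle+\tfrac{\alpha^2}2\|d\|^2.$$
Multiply the first relation by $\tau_{j+1}=L\alpha^2$ and add the other two. It follows that $\tau_j(h(x^j)-h(z))+\frac12\|z^j-u_j\|^2$ is nonincreasing in $j$, which proves (a) and (b).

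For (c), inequality (3) gives $\langle v,z^j-z^{j+1}\rangle\ge\alpha_{j+1}\delta^2$. Also, $\tau_{j+1}x^{j+1}=\tau_jx^j+\alpha_{j+1}z^{j+1}$, so $x^k$ is a convex combination of $z^1,\dots,z^k$. ∎

**Lemma 15.** *Let $f\in\mathcal F(L,\delta,D)$. In (6), we have $\delta\le\|\hat v\|\le\delta+2D/\tau$. If $t\ge\tau$, then*
$$f(x')\le g_\star-t\delta^2+\frac{2t^2D^2}{\tau^3}.$$

*Proof.* Lemma 14(b) gives $\|\bar z+\tau v-x_\star\|\le D$, and Lemma 14(c) gives $\langle v,\hat v\rangle\ge\delta^2$. The first claim follows.

With $m=t/\tau\ge1$,
$$\|-t\hat v-(x_\star-tv)\|=\|m(\bar z+\tau v-x_\star)+(m-1)x_\star\|\le2mD.$$
Applying Lemma 14(b) to the second run with $z=x_\star-tv$ yields $g(x')\le g_\star+2m^2D^2/\tau$. By Lemma 14(c), $\langle v,x'\rangle\le-t\langle v,\hat v\rangle\le-t\delta^2$. Adding these two bounds gives the second claim. ∎

*Proof of Theorem 6.* If $z$ minimizes $f$, Lemma 14(a) gives $\|\bar z-z\|\le\|z\|$, so $\|z\|\ge\|\bar z\|/2$. The same lemma gives
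$$f(z)\ge f(\bar x)+\tfrac\tau2\|\hat v\|^2+\langle\hat v,z\rangle\qquad\forall z.$$
Under the second test, $x'$ therefore has a smaller value than every point of $B_R$. So both tests are valid certificates.

Now let $f\in\mathcal F(L,\delta,D)$ and suppose $\|\bar z\|\le2R$. Then $\tau\delta\le2R$ and $t\ge2\tau$. The bound on $k$ gives $(\tau\delta)^3\ge64RD^2$, and hence $(\tau\delta)^2\ge32D^2$. By Lemma 15, $\delta\le\|\hat v\|\le1.36\,\delta$, and
$$f(x')\le g_\star-\frac{4R\delta}{1.36}+\frac{32R^2D^2}{\delta^2\tau^3}\le g_\star-2.44R\delta.$$

On the other hand, Lemma 14(c) gives $f(\bar x)\ge g_\star+\langle v,\bar x\rangle\ge g_\star-\tau\langle v,\hat v\rangle$. Completing the square,
$$f(\bar x)+\tfrac\tau2\|\hat v\|^2-R\|\hat v\|\ge g_\star-\tfrac\tau2\delta^2-1.36R\delta\ge g_\star-2.36R\delta.$$
So the second test holds. ∎

## C Omitted proofs of Section 4

*Proof of Theorem 7.* By (7), $T_0$ is positively homogeneous, $T_00=0$, and $T_qu=T_0(u-W^{-1}q)$. Let $u^j=T_q^j0$, so that $u^j/j\to-v$.

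Dividing $\|u^{j+1}-T_0u^j\|_W\le\|q\|_*$ by $j$ and passing to the limit gives $T_0(-v)=-v$. Next,
$$\|u^{j+1}\|_W^2\le\|u^j-W^{-1}q\|_W^2=\|u^j\|_W^2-2\langle q,u^j\rangle+\|q\|_*^2.$$
Summing over $j<J$, dividing by $J^2$ and letting $J\to\infty$ gives $\langle q,v\rangle\ge\delta^2$.

Since $-v$ is a fixed point of $T_0$, induction shows $\|d^j+v\|_W\le e_k$ for all $j$. Hence $\|d+v\|_W\le e_k$, and
$$\langle q,d\rangle\le-\delta^2+e_k\|q\|_*\le-\delta^2/2.$$

By (7), we have $d\in C$ and $Md-W(d^k-d)\in-N_C(d)\subseteq C^*$. Using (5),
$$\mathrm{dist}_*(Md,C^*)\le\|d^k-T_0d^k\|_W\le\frac{2e_k}{k+1}.$$
Normalizing $d$ gives the stated $\eta$. Finally, $e_k\to0$ by Pazy's theorem, and (4) gives $e_k\le2D/k$ in the attained case. ∎

*Proof of Theorem 8.* The bound on $k$ gives $\tau\ge8D/\delta$ and $\tau^3\ge8D^2/(\eta^2\delta^4)$. By Lemma 15, $\delta\le\|\hat v\|\le1.25\,\delta$. Therefore $t\delta^2\ge1.28/\eta^2$ and
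$$\frac{2tD^2}{\tau^3\delta^2}\le\frac{2D^2}{\tau^2\delta^2}+\frac{4D^2}{\eta^2\delta^4\tau^3}\le\frac{17}{32}.$$
Since $g_\star\le g(0)=0$, Lemma 15 gives $f(y)\le-\frac{15}{32}t\delta^2\le-0.6/\eta^2$. Hence
$$\langle b,y\rangle>\tfrac12\|\Pi_K(A^\top y)\|^2+\frac1{2\eta^2}\ge\frac{\|\Pi_K(A^\top y)\|}\eta.$$
By Moreau's decomposition, $\|\Pi_K(A^\top y)\|=\mathrm{dist}(-A^\top y,K^*)$. ∎

## D Omitted proofs of Section 5

### D.1 The hard instances

Fix $k\ge2$, $\delta>0$ and $\gamma\in(0,1]$. Put
$$n=k-1,\qquad\omega=\gamma/\sqrt n,\qquad\beta=\delta\sqrt{1+\gamma^2}.$$
For orthonormal vectors $e_0,\dots,e_n$, write $x_j=\langle e_j,x\rangle$ and define
$$a_0=\omega e_0-e_1,\qquad a_i=e_i-e_{i+1}\ \ (1\le i<n),\qquad a_n=e_n,\qquad w=e_0+\omega\sum_{j=1}^ne_j.$$
The $a_i$ are linearly independent, $w$ is orthogonal to $a_0,\dots,a_{n-1}$, and $\|w\|^2=1+\gamma^2$.

For $\zeta\ge0$, let $\mathrm{soft}_\zeta(t)=\mathrm{sign}(t)\max\{|t|-\zeta,0\}$ and
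$$Q_ix=x-\frac{2\,\mathrm{soft}_\zeta(\langle a_i,x\rangle)}{\|a_i\|^2}\,a_i.$$
This is $2\Pi-I$ for the projection onto the slab $\{x:|\langle a_i,x\rangle|\le\zeta\}$, so it is nonexpansive. For $0\le\ell\le n+1$, define
$$T_\ell x=Q_0Q_1\cdots Q_{\ell-1}x-\beta e_0,\qquad f_\ell(x)=\beta x_0+\frac L8\sum_{i<\ell}\mathrm{soft}_\zeta(\langle a_i,x\rangle)^2,$$
and $G_\ell=I-T_\ell$. Each $T_\ell$ is nonexpansive. Each $f_\ell$ is convex and $L$-smooth, because $\sum_i\langle a_i,x\rangle^2\le4\|x\|^2$.

**Lemma 16.** *For all sufficiently small $\zeta\ge0$, and any choice of the $e_j$, the following hold.*

(a) *$T_n\in\mathcal A(\delta,\gamma\delta k/\sqrt{12})$ and $\|G_n0\|=\beta$. The operator $T_{n+1}$ has a fixed point of norm at most $\beta k/(2\gamma)$.*

(b) *$f_n\in\mathcal F(L,\delta,2\gamma\delta k^2/L)$. The function $f_{n+1}$ has a minimizer of norm at most $8\delta k^2/(L\gamma^2)$.*

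*Proof.* For every $\zeta$, all values of $G_n$ and $\nabla f_n$ lie in $\beta e_0+\mathrm{span}\{a_0,\dots,a_{n-1}\}$. The minimum-norm point of this affine space is $v=\beta w/\|w\|^2$. It has norm $\delta$, and its coordinates $1,\dots,n$ all equal
$$\mu=\frac{\beta\omega}{1+\gamma^2},\qquad\text{where }\sqrt n\,\mu\le\gamma\delta.$$
A point of the affine space with these $n$ coordinates must be $v$. Also, $G_n0=\beta e_0$.

We first find the required points for $\zeta=0$, with strict norm bounds.

*Operators.* When $\zeta=0$, the map $Q_i$ swaps coordinates $i$ and $i+1$ for $1\le i<n$, and $Q_n$ negates coordinate $n$. Let $c_\omega=\frac{1-\omega^2}{1+\omega^2}$ and $s_\omega=\frac{2\omega}{1+\omega^2}$. Take $\sigma=1$ for $\ell=n$ and $\sigma=-1$ for $\ell=n+1$. Then
$$(G_\ell x)_0=(1-c_\omega)x_0-\sigma s_\omega x_n+\beta,\qquad(G_\ell x)_1=x_1-s_\omega x_0+\sigma c_\omega x_n,$$
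$$(G_\ell x)_{j+1}=x_{j+1}-x_j\qquad(1\le j<n).$$

Let $x_0=-\beta/2$ and $x_j=\mu\big(j-\frac{n+1}2\big)$ for $j\geq1$. Then $x_{j+1}-x_j=\mu$ and
$$(G_nx)_1=\frac{\omega\beta-\omega^2\mu(n-1)}{1+\omega^2}=\mu,$$
so $G_nx=v$. Since $G_n$ is invariant under translation along $w$, we may project $x$ onto $w^\perp$. As $\langle x,w\rangle=-\beta/2$, the resulting point $x_\star$ satisfies
$$\|x_\star\|^2=\frac{\beta^2-\delta^2}4+\frac{\mu^2n(n^2-1)}{12}\le\frac{\gamma^2\delta^2(n^2+2)}{12}<\frac{\gamma^2\delta^2k^2}{12}.$$

The point $z=-\frac\beta2\big(e_0+\omega^{-1}\sum_{j\ge1}e_j\big)$ satisfies $G_{n+1}z=0$, and
$$\|z\|^2=\frac{\beta^2}4\Big(1+\frac{n^2}{\gamma^2}\Big)<\frac{\beta^2k^2}{4\gamma^2}.$$

*Functions.* When $\zeta=0$, we have $\nabla f_\ell(x)=\beta e_0+\frac L4\sum_{i<\ell}\langle a_i,x\rangle a_i$.

Let $x_0=0$ and $x_j=\frac{4\mu}L\sum_{i=0}^{j-1}(n-i)$ for $j\geq1$. Then $\langle a_i,x\rangle=-4\mu(n-i)/L$ for $i<n$, so $\nabla f_n(x)=v$. Moreover,
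$$\|x\|\le\sqrt n\cdot\frac{2\mu nk}L<\frac{2\gamma\delta k^2}L.$$

Next let $\psi=-4\beta/(L\omega)$, $z_0=k\psi/\omega$ and $z_j=(k-j)\psi$ for $j\geq1$. Then $\langle a_i,z\rangle=\psi$ for all $i$, so $\nabla f_{n+1}(z)=0$. Moreover,
$$\|z\|\le k|\psi|\sqrt{\omega^{-2}+n}=\frac{4\delta(1+\gamma^2)kn}{L\gamma^2}<\frac{8\delta k^2}{L\gamma^2}.$$

*Passing to $\zeta>0$.* Let $x$ be one of the four points above. For $i<\ell$, let $t_i$ be the argument of the $i$th soft threshold when $T_\ell$ or $f_\ell$ is evaluated at $x$ with $\zeta=0$. By linear independence, there is $h\in\mathrm{span}\{e_0,\dots,e_n\}$ with $\langle a_i,h\rangle=\mathrm{sign}(t_i)$ for all $i<\ell$.

We have $\mathrm{soft}_\zeta(t+\zeta\,\mathrm{sign}\,t)=t$. So at the point $x+\zeta h$, with threshold $\zeta$, the $i$th soft threshold returns $t_i$. For $f_\ell$ this is immediate. For $T_\ell$ it follows by downward induction on $i$, since each reflection subtracts the same vector as before.

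Hence the residual or gradient at $x+\zeta h$ equals the one computed above. The strict norm bounds persist for small $\zeta$. The admissible range of $\zeta$ depends only on coordinates, so it does not depend on the choice of the $e_j$. ∎

### D.2 Indistinguishability

A randomized algorithm chooses its queries and its answer as measurable functions of a random seed and the previous replies.

**Lemma 17.** *Let $\dim\mathcal H=\infty$ and $\zeta>0$. For every randomized algorithm making $k$ evaluations, there are orthonormal $e_0,\dots,e_n$ such that its runs on $T_n$ and $T_{n+1}$ coincide with probability at least $3/4$.*

*For a deterministic algorithm, the runs can be made to coincide with $\zeta=0$ whenever $\dim\mathcal H\ge2k$. Both statements also hold for $f_n$ and $f_{n+1}$.*

*Proof.* Let $j\le n$, and suppose $|x_i|\le\zeta/2$ for all $j\le i\le n$. Then $|\langle a_i,x\rangle|\le\zeta$ and $Q_ix=x$ for all $i\ge j$. Thus
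$$T_nx=T_{n+1}x=T_jx.\tag{9}$$
Likewise, $f_n$, $f_{n+1}$ and $f_j$ have the same value and gradient at $x$.

Consider a reference run in which query $y^j$ is answered with $T_j$, or with $f_j$, for $j=0,\dots,n$. This reply involves only $e_0,\dots,e_j$. So $y^0,\dots,y^j$ are determined by the seed and by $e_0,\dots,e_{j-1}$.

We choose the $e_j$ in order. Given $e_0,\dots,e_{j-1}$, take an orthonormal sequence $(\tilde e_m)$ orthogonal to them. By Bessel's inequality, $\max_{i\le j}|\langle\tilde e_m,y^i\rangle|\to0$ for every seed, and hence in probability. Let $e_j=\tilde e_m$, with $m$ so large that this maximum exceeds $\zeta/2$ with probability at most $1/(4k)$.

With probability at least $3/4$, we then have $|\langle e_i,y^j\rangle|\le\zeta/2$ for all $i\ge j$. On this event, (9) and induction on $j$ show that both actual runs equal the reference run.

For a deterministic algorithm, choose $e_j$ orthogonal to $e_0,\dots,e_{j-1}$ and to $y^0,\dots,y^j$. These are at most $2k-1$ vectors. ∎

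### D.3 Proof of Theorem 9

By Lemma 17, the success probabilities on the two instances sum to at most $5/4$, so one of them is below $2/3$. It remains to choose $\gamma$ so that, by Lemma 16, the first instance lies in the stated class and the second has a solution in $B_R$.

(i) Take $\gamma^2=\sqrt3D/R\le1$. The hypothesis reads $\beta k\le\sqrt{4\sqrt3RD}$. Hence
$$\frac{\gamma\delta k}{\sqrt{12}}\le\frac{\gamma\beta k}{\sqrt{12}}\le D,\qquad\frac{\beta k}{2\gamma}\le R.$$

(ii) Choosing $D=5R$ in Definition 4 shows $N(\rho,R)\le\sqrt5R/\delta$. So $\gamma:=k\delta/R\le1$, and $\beta k/(2\gamma)\le R$.

Put $D_0=\gamma\delta k/\sqrt{12}=\gamma^2R/\sqrt{12}\le R$. Then $\sqrt{RD_0}/\delta\le k$, and so
$$3k\le N(\rho,R)\le k+\frac{R\sqrt{\rho(D_0)^2-\delta^2}}{\delta^2}.$$
It follows that $\rho(D_0)^2\ge\delta^2(1+4\gamma^2)\ge\beta^2$.

For $r\le D_0$, we now have $\delta\le\rho_{T_n}(r)\le\beta\le\rho(D_0)\le\rho(r)$. For $D_0\le r\le5R$, we have $\rho_{T_n}(r)=\delta\le\rho(r)$. Therefore $T_n\in\mathcal C(\rho,R)$.

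(iii) Take $\gamma=(4D/R)^{1/3}\le1$. The hypothesis reads $\delta k^2/L\le(RD^2)^{1/3}/4$. Hence
$$\frac{2\gamma\delta k^2}L\le\frac{4^{1/3}}2D\le D,\qquad\frac{8\delta k^2}{L\gamma^2}\le\frac2{4^{2/3}}R\le R.$$

In the deterministic case $\zeta=0$, so the operators are affine and the functions are quadratic. ∎
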